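\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\SL}{SL}

\title{The quantum Frucht problem is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

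\begin{document}

\begin{abstract}
Given a finite quantum group, is it the quantum automorphism group of a graph?
For an ordinary finite group, Frucht's theorem says that the answer is always
yes. We prove that no algorithm answers this question for finite quantum groups,
even if the input is the dual of a finite $2$-group of class two, specified by
its multiplication table. Along the way, we determine which discrete groups have
a dual that is the quantum automorphism group of a graph: they are the colimits
of finitely many finite abelian subgroups. We also show that it is undecidable
whether a Cayley graph has quantum symmetry. The main tool is a construction
which hides a solution group in the set of commuting pairs of a finite group.
\end{abstract}

\maketitle

\section{Introduction}

Every finite graph $X$ has a quantum automorphism group $\Qut(X)$ \cite{Banica}.
We identify a compact quantum group with its Hopf $*$-algebra, and call it
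finite if this algebra is finite-dimensional. A finite group $\Gamma$ gives two
finite quantum groups: the function algebra $C(\Gamma)$, and the group algebra
$\C\Gamma$, which is called the dual of $\Gamma$. If $\Qut(X)$ is not
commutative, then $X$ has quantum symmetry.

Frucht's theorem \cite{Frucht} states that every finite group is the
automorphism group of a finite graph. The question of which quantum groups are
isomorphic to some $\Qut(X)$ was raised by Man\v{c}inska and Roberson \cite{MR}.
Following Banica and McCarthy \cite{BM}, we say that such a quantum group has
the \emph{Frucht property}. There are partial answers in both directions. Every
$C(\Gamma)$ has the Frucht property \cite{DRS}, as does the dual of every
solution group \cite{RS,DRS}. If quantum graphs are allowed in place of graphs,
then every finite quantum group can be realized \cite{BGMSW}. On the other hand,
some finite quantum groups do not act faithfully on any finite set \cite{BBN}.
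Others do, and still fail to have the Frucht property; these include the
Kac--Paljutkin quantum group and the duals of some finite groups \cite{BM}.

These results leave open the problem of finding a criterion which separates the
two kinds of finite quantum groups. Our main result is that there is no
effective criterion.

\begin{theorem}\label{thm:main}
It is undecidable (RE-complete) whether the dual of a finite group $\Gamma$,
given by its multiplication table, has the Frucht property. The problem remains
RE-hard under the promise that $\Gamma$ has nilpotency class at most $2$ and
exponent dividing $4$, and that one of the following holds:
\begin{enumerate}[(a)]
\item $\C\Gamma \cong \Qut(X)$ for some finite graph $X$, or
\item $\Qut(X)$ is infinite-dimensional for every finite graph $X$ admitting a
surjective Hopf $*$-homomorphism $\Qut(X) \to \C\Gamma$.
\end{enumerate}
\end{theorem}

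The bound on the class is optimal, since duals of finite abelian groups have the
Frucht property. The promise version shows that the problem does not become
decidable if we only ask for $\C\Gamma$ to be a quantum subgroup of a finite
$\Qut(X)$.

The closest earlier result is the Adian--Rabin theorem of van Dobben de Bruyn
and Slofstra \cite{DS}. It shows that many properties of $\Qut(X)$, such as
being trivial, commutative or finite-dimensional, cannot be decided from $X$.
The input there is a graph, which amounts to a finite presentation of a possibly
infinite quantum group. In Theorem~\ref{thm:main} the quantum group is finite
and completely known: we can list its subgroups and representations, and test it
for isomorphism.

The first step of the proof is a description of all cocommutative quantum
automorphism groups. Colimits are defined in Section~\ref{sec:colim}.

\begin{theorem}\label{thm:char}
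Let $\Gamma$ be a discrete group. Then $\C\Gamma$ has the Frucht property if and
only if $\Gamma$ is the colimit of finitely many of its finite abelian
subgroups.
\end{theorem}

The ``if'' direction extends the realization of solution groups in \cite{RS,DRS}
from exponent two to all finite abelian groups. The ``only if'' direction builds
on Bichon's description of the group duals acting on a finite set \cite{Bichon},
which is also the starting point of \cite{BM}. Colimits of abelian subgroups
appear in topology \cite{ACT,Okay}, and their connection with solution groups is
studied in \cite{COS}.

Given Theorem~\ref{thm:char}, we need a finite group whose abelian subgroups
encode an instance of the halting problem. We start from the solution groups of
\cite{DS}, which are trivial exactly when a Turing machine halts. There are two
obstacles. The first is that these groups may have no non-trivial finite
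quotients, so they cannot be seen inside a finite group directly. We deal with
this by labelling the vectors of a large vector space $Q$ at random with
generators of a related group. The relations then become a set $P$ of planes in
$Q$. The second obstacle is that we need a finite extension of $Q$ in which the
planes of $P$, and no others, lift to commuting pairs. A central extension
cannot do this in general, because its commutator map is bilinear. We add a
second group in which each unwanted commutator can be cancelled, but no two can
be cancelled at once. The contribution of this group to the colimit is
controlled by moving elements between two orthogonal hyperbolic planes. This
configuration is the one behind the Mermin--Peres magic square
\cite{Mermin,Peres}, and Okay \cite{Okay} used it to compute colimits for
extraspecial groups.

The random labelling has a second application. Much of the work on recognizing
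quantum symmetry concerns vertex-transitive graphs (see e.g.\ \cite{BB,BBC}).
The undecidability proof in \cite{DS} does not reach this class, since it
distinguishes trivial quantum automorphism groups from non-trivial ones. We show
that transitivity does not help.

\begin{theorem}\label{thm:cayley}
It is undecidable whether a finite Cayley graph has quantum symmetry. More
precisely, it is RE-hard to determine whether $\Qut(X)$ is commutative or
infinite-dimensional, promised that $X$ is a Cayley graph and that one of the
two holds.
\end{theorem}

\subsection*{AI disclosure}
This paper was written by an AI model.

\section{Colimits of abelian groups}\label{sec:colim}

This section contains the group theory behind Theorem~\ref{thm:main}. Vector
spaces in this section are finite-dimensional and over $\Z_2$, and a
\emph{plane} is a two-dimensional subspace. We fix a Turing machine $M$ whose
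halting problem is RE-complete.

\begin{definition}
An \emph{abelian family} in a group $\Gamma$ is a non-empty finite set $\mcA$ of
finite abelian subgroups. Let $U(\mcA)$ be the group with one generator $s(x)$
for each $x \in \bigcup \mcA$, and relations
\[
  s(x)s(y) = s(xy) \quad \text{whenever } x,y \in A \text{ for some } A \in \mcA.
\]
Let $\pi : U(\mcA) \to \Gamma$ be the homomorphism with $\pi(s(x)) = x$. The
family is \emph{generating} if $\pi$ is surjective, and $\Gamma$ is the
\emph{colimit} of $\mcA$ if $\pi$ is an isomorphism.
\end{definition}

A homomorphism out of $U(\mcA)$ is the same as a function on $\bigcup\mcA$ which
is a homomorphism on each member of $\mcA$. Since $s$ is injective, $U(\mcA)$ is
itself the colimit of its abelian family $\{s(A) : A \in \mcA\}$. Our goal is
the following theorem.

\begin{theorem}\label{thm:groups}
There is a computable map from strings $w$ to finite groups $\Gamma_w$, of class
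at most $2$ and exponent dividing $4$, such that
\begin{enumerate}[(1)]
\item if $M$ halts on $w$, then $\Gamma_w$ is the colimit of an abelian family,
and
\item if $M$ does not halt on $w$, then $U(\mcA)$ is infinite for every
generating abelian family $\mcA$ in $\Gamma_w$.
\end{enumerate}
\end{theorem}

Recall that the \emph{solution group} $\Gamma(A)$ of a matrix $A$ over $\Z_2$
has one generator for each column. The relations say that each generator squares
to $1$, and that the generators in the support of each row commute and have
product $1$. We use the following consequence of the work of Slofstra and of van
Dobben de Bruyn and Slofstra.

\begin{lemma}\label{lem:DS}
From $w$ one can compute a solution group $G_w$ and three of its generators
$x_1,x_2,x_3$, such that $G_w$ is trivial if $M$ halts on $w$, and otherwise
$\ang{x_1,x_2,x_3}$ is the free product $\Z_2 * \Z_2 * \Z_2$ on these
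generators.
\end{lemma}
\begin{proof}
By \cite[Corollary~3.3]{Slofstra}, in the form used in \cite[Section~2]{DS}, one
can compute a matrix $A_w$ such that the first generator of $\Gamma(A_w)$ is
trivial if and only if $M$ halts on $w$. Append three zero columns to get a
matrix $A$ with $\Gamma(A) = \Gamma(A_w) * \Z_2 * \Z_2 * \Z_2$. The Adian--Rabin
construction of \cite[Section~2]{DS} computes from $A$ a matrix $\widetilde A$
and a homomorphism $\Gamma(A) \to \Gamma(\widetilde A)$ sending generators to
generators. If the first generator of $\Gamma(A)$ is trivial, then
$\Gamma(\widetilde A)$ is trivial, and otherwise the homomorphism is injective.
Take $G_w = \Gamma(\widetilde A)$.
\end{proof}

It is convenient to have all relations in one shape. A \emph{triple
presentation} consists of a finite set $L$ of \emph{labels}, a distinguished
label $o$, and a set $T \subseteq L^3$ which is closed under permuting
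coordinates and contains $(o,\ell,\ell)$ for every $\ell \in L$. It presents the
group
\[
  \ang{\, L \ :\ \ell^2 = 1 \text{ for } \ell \in L, \quad
  \ell_1\ell_2\ell_3 = 1 \text{ for } (\ell_1,\ell_2,\ell_3) \in T \,}.
\]
In this group $o = 1$, and labels in a common triple commute. To make two labels
$x$ and $y$ commute, we can add a new label $z$ and the triple $(x,y,z)$. A
relation $y_1 \cdots y_m = 1$ between commuting labels can be split into triples
by adding labels for the partial products. So we can compute a triple
presentation for any solution group.

\begin{lemma}\label{lem:H}
Let $D = \Z_2^3$. From $w$ one can compute a triple presentation $(L,T)$ of a
group $H$, and a homomorphism $\alpha : H \to D$ with $\alpha(L) = D$, such that
\begin{enumerate}[(a)]
\item $D$ has a basis in which any two elements are the images of two labels
from a common triple,
\item if $M$ halts on $w$, then $\alpha$ is an isomorphism, and
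\item if $M$ does not halt on $w$, then no finite subgroup of $H$ maps onto $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $D = D_0 \times \ang{t}$, where $D_0 = \{1,d_1,d_2,d_3\}$. Put
$c_i = x_i d_i \in G_w \times D_0$ and $C = \ang{c_1,c_2,c_3}$, and let
\[
  H = (G_w \times D_0) *_C (C \times \ang{t}).
\]
To present $H$, start from a triple presentation of $G_w$. Add labels
$d_i,c_i,t_i$ ($1 \le i \le 3$) and $t$, make each $d_i$ commute with each
generator of $G_w$, and add the triples
\[
  (d_1,d_2,d_3), \qquad (x_i,d_i,c_i), \qquad (t,c_i,t_i).
\]
Let $\alpha$ kill $G_w$ and fix $D_0$ and $t$. The labels $o,d_i,t,t_i$ cover
$D$, and the basis $d_1,d_2,t$ satisfies (a). If $G_w$ is trivial, then
$C = D_0$ and $H = D$, which proves (b).

If $M$ does not halt, then $C \cong \Z_2 * \Z_2 * \Z_2$, because $c_i^2 = 1$ and
$c_i$ projects to $x_i$. A finite subgroup of an amalgamated free product is
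conjugate into one of the factors \cite[Section~I.4.3]{Serre}. The first factor
of $H$ maps into $D_0$, and finite subgroups of the second factor have order at
most $4$. This proves (c).
\end{proof}

We now spread the labels over a vector space, writing $D$ additively. Suppose
that $Q = D \oplus Q_0$ is a vector space, with projection $v \mapsto \bar v$
onto $D$. A \emph{labelling} is a function $\lambda : Q \to L$ with
$\lambda(0) = o$ and $\alpha(\lambda(v)) = \bar v$ for all $v$. Given a
labelling, let $P$ be the set of planes whose three non-zero vectors have labels
forming a triple in $T$.

\begin{lemma}\label{lem:random}
One can compute a space $Q$ and a labelling $\lambda$ such that
\begin{enumerate}[(i)]
\item every triple in $T$ is the triple of labels of four planes which pairwise
intersect trivially, and
\item for all linearly independent $v \in Q$ and $b \in Q_0$, there is
$z \in Q_0 \setminus \ang{v,b}$ with
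\[
  \lambda(z) = \lambda(z+b) = o
  \quad\text{and}\quad
  \lambda(z+v) = \lambda(z+v+b) = \lambda(v).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q_0 = \Z_2^n$, with basis $e_1,\ldots,e_n$. Label the non-zero vectors
independently, choosing $\lambda(v)$ uniformly among the labels with image
$\bar v$.

Fix $(\ell_1,\ell_2,\ell_3) \in T$. The $\lfloor n/2 \rfloor$ planes
$\ang{\alpha(\ell_1) + e_{2i-1},\ \alpha(\ell_2) + e_{2i}}$ pairwise intersect
trivially. They receive the labels $\ell_1,\ell_2,\ell_3$ independently, each
with probability at least $|L|^{-3}$. So (i) holds with probability tending to
$1$ as $n \to \infty$.

Fix $v$ and $b$ as in (ii). At least $2^{n-2}-1$ non-trivial cosets of
$\ang{v,b}$ meet $Q_0$, and we pick one $z \in Q_0$ in each. Conditioned on
$\lambda(v)$, these choices of $z$ succeed independently, each with probability
at least $|L|^{-4}$. So (ii) fails with probability at most
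$2^{2n+3}(1-|L|^{-4})^{2^{n-2}-1}$, which tends to $0$.

Hence a suitable labelling exists for large $n$. Both conditions are decidable,
so we can find one by exhaustive search.
\end{proof}

We fix this $Q$, $\lambda$ and $P$ for the rest of the paper. By (i), every
label occurs on a non-zero vector and $\dim Q_0 \geq 2$. By (ii), every vector
then lies in a plane of $P$.

\begin{lemma}\label{lem:collapse}
Suppose that $M$ halts on $w$. Let $U$ be a group generated by a central
subgroup $N$ and elements $s(v)$, $v \in Q \setminus \{0\}$, with $s(v)^2 = 1$.
Suppose that for every plane in $P$, the three corresponding elements $s(v)$
commute and have product in $N$. Then $U$ is abelian.
\end{lemma}
\begin{proof}
Let $b \neq 0$ have label $o$, so that $b \in Q_0$, and let $v \neq 0,b$. Choose
$z$ as in Lemma~\ref{lem:random}(ii). The planes $\ang{v,z}$, $\ang{v,z+b}$ and
$\ang{z,b}$ belong to $P$. So $s(v)$ commutes with $s(z)$ and $s(z+b)$, and
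hence with $s(b) \in s(z)s(z+b)N$. Therefore the subgroup $N'$ generated by $N$
and all such $s(b)$ is central.

Next, let $v \neq v'$ be non-zero vectors with the same label. Then $b = v+v'$
lies in $Q_0$, and we again choose $z$ as in Lemma~\ref{lem:random}(ii). The
planes $\{0,v,z,v+z\}$ and $\{0,v',z+b,v+z\}$ belong to $P$, so
\[
  s(v) \equiv s(v+z) \equiv s(v') \pmod{N'}.
\]
Thus the class of $s(v)$ in $U/N'$ depends only on $\lambda(v)$. By
Lemma~\ref{lem:random}(i), these classes satisfy the defining relations of $H$,
so there is a surjection $H \to U/N'$. Moreover, two labels from a common triple
have commuting lifts in $U$. Since $N'$ is central, whether two lifts commute
does not depend on the choice of lifts. By parts (a) and (b) of
Lemma~\ref{lem:H}, $U$ is generated by $N'$ and three pairwise commuting
elements.
\end{proof}

We now come to the main construction. For a plane $p = \ang{v,v'}$ in $Q$, let
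$\hat p = v \wedge v' \in \Lambda^2 Q$. Over $\Z_2$, this does not depend on the
basis of $p$, and it determines $p$.

\begin{construction}\label{con:main}
Let $E$ be the vector space with basis
$\{e_{p,i} : p \in P,\ 1 \le i \le 6\}$, and put
\[
  \theta_p = e_{p,1} \wedge e_{p,2} + e_{p,3} \wedge e_{p,4}
           + e_{p,5} \wedge e_{p,6} \in \Lambda^2 E.
\]
Let $B = B_1 \oplus B_2$ be the orthogonal sum of two hyperbolic planes
$B_1 = \ang{b_1,b_2}$ and $B_2 = \ang{b_3,b_4}$. Thus $B$ has an alternating
form $\omega$ with $\omega(b_1,b_2) = \omega(b_3,b_4) = 1$. Define a bilinear
map $\beta_0$ on $E \otimes B$ by
$\beta_0(e \otimes b, e' \otimes b') = \omega(b,b')\, e \wedge e'$. In
coordinates,
\begin{equation}\label{eq:beta0}
  \beta_0\Bigl(\sum_i x_i \otimes b_i, \sum_i y_i \otimes b_i\Bigr)
  = x_1 \wedge y_2 + x_2 \wedge y_1 + x_3 \wedge y_4 + x_4 \wedge y_3 ,
\end{equation}
so $\beta_0$ is alternating. Set
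\[
  W = Q \oplus (E \otimes B), \qquad
  Z = (\Lambda^2 Q \oplus \Lambda^2 E) \big/ \ang{(\hat p,\theta_p) : p \in P},
\]
and let $\beta : W \times W \to Z$ be the alternating map which sends
$((v,x),(v',y))$ to the class of $(v \wedge v', \beta_0(x,y))$.

Choose a bilinear map $\gamma : W \times W \to Z$ with
$\gamma(a,a') + \gamma(a',a) = \beta(a,a')$, for instance the upper triangular
part of $\beta$ in some basis. Let $\Pi$ be the set $W \times Z$ with
multiplication
\[
  (a,z)(a',z') = (a+a',\ z+z'+\gamma(a,a')).
\]
\end{construction}

The group $\Pi$ is a central extension of $W$ by $Z$, so it has class at most
$2$ and exponent dividing $4$. Two elements $(a,z)$ and $(a',z')$ commute if and
only if $\beta(a,a') = 0$.

\begin{lemma}\label{lem:lift}
Let $v,v' \in Q$ be linearly independent. There are $x,y \in E \otimes B$ with
$\beta((v,x),(v',y)) = 0$ if and only if $\ang{v,v'} \in P$.
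\end{lemma}
\begin{proof}
Suppose that $p = \ang{v,v'}$ belongs to $P$, and take
\[
  x = e_{p,1} \otimes b_1 + e_{p,3} \otimes b_2 + e_{p,5} \otimes b_3, \qquad
  y = e_{p,2} \otimes b_2 + e_{p,4} \otimes b_1 + e_{p,6} \otimes b_4 .
\]
Then $\beta_0(x,y) = \theta_p$, so $\beta((v,x),(v',y)) = 0$.

Conversely, if $\beta((v,x),(v',y)) = 0$, then there is a subset
$P' \subseteq P$ with
\[
  v \wedge v' = \sum_{p \in P'} \hat p
  \quad\text{and}\quad
  \beta_0(x,y) = \sum_{p \in P'} \theta_p .
\]
View elements of $\Lambda^2 E$ as alternating forms on $E^*$. By
\eqref{eq:beta0}, $\beta_0(x,y)$ has rank at most $8$, while
$\sum_{p \in P'} \theta_p$ has rank $6|P'|$. Hence $|P'| \le 1$. Since
$v \wedge v' \neq 0$, we get $v \wedge v' = \hat p$ for some $p \in P$.
\end{proof}

Let $\mcB$ be the family of all subspaces of $W$ on which $\beta$ vanishes. The
group $U(\mcB)$ has generators $s(a)$ for $a \in W$, and relations
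$s(a)s(a') = s(a+a')$ whenever $\beta(a,a') = 0$. In particular $s(a)^2 = 1$,
and $s(a)$ commutes with $s(a')$ whenever $\beta(a,a') = 0$.

\begin{lemma}\label{lem:abelian}
If $M$ halts on $w$, then $U(\mcB)$ is abelian.
\end{lemma}
\begin{proof}
Let $N$ be the subgroup generated by the $s(x)$ with $x \in E \otimes B$. We
first show that $N$ is abelian.

The form $\beta_0$ vanishes on each $e \otimes B$ and on each $E \otimes b$, so
$s(e \otimes b)$ is a homomorphism in each of $e$ and $b$. Expanding
$s((e+e') \otimes (b+b'))$ in the two possible orders shows that
$s(e \otimes b')$ commutes with $s(e' \otimes b)$. So the elements
$s(e \otimes b)$ generate an abelian subgroup $N_0$.

For $i = 1,2$, let $N_i$ be generated by the $s(x)$ with $x \in E \otimes B_i$.
Since $B_1$ and $B_2$ are orthogonal, $N_1$ and $N_2$ commute with each other
and generate $N$. In particular, $N_1 \cap N_2$ is central in $N$. Also
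$N_0 = (N_0 \cap N_1)(N_0 \cap N_2)$. Given $e,f \in E$, consider the sequence
\begin{align*}
  x = e \otimes b_1 + f \otimes b_2
  \ &\longmapsto\ e \otimes (b_1+b_3) + f \otimes b_2 \\
  &\longmapsto\ e \otimes (b_1+b_3) + f \otimes b_4
  \ \longmapsto\ e \otimes b_3 + f \otimes b_4 = x'.
\end{align*}
The three steps add $e \otimes b_3$, $f \otimes (b_2+b_4)$ and $e \otimes b_1$.
Each is orthogonal, with respect to $\beta_0$, to the vector it is added to; in
the second step this is because $\omega(b_1+b_3,b_2+b_4) = 0$. Hence
$s(x') = s(x) n_1 n_2$ with $n_i \in N_0 \cap N_i$, and so
\[
  s(x) n_1 = s(x') n_2^{-1} \in N_1 \cap N_2 .
\]
As $e$ and $f$ vary, $x$ and $x'$ run through $E \otimes B_1$ and
$E \otimes B_2$. Thus $N$ is generated by its centre and the abelian group
$N_0$, so it is abelian.

Since $Q$ is orthogonal to $E \otimes B$, we have $s(v,x) = s(v)s(x) = s(x)s(v)$
for $v \in Q$ and $x \in E \otimes B$. Hence $N$ is central, and $U(\mcB)$ is
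generated by $N$ and the $s(v)$. Let $\ang{v,v'} \in P$, and choose $x$ and $y$
by Lemma~\ref{lem:lift}. Then $s(v)s(x)$ and $s(v')s(y)$ commute, and their
product is $s(v+v')s(x+y)$. It follows that $s(v)$, $s(v')$ and $s(v+v')$
commute and have product in $N$. Now apply Lemma~\ref{lem:collapse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The abelianization of $U(\mcB)$ is a vector space which maps onto $W$. We can
compute the dimension $k$ of the kernel by linear algebra, whether or not $M$
halts on $w$. Let
\[
  \Gamma_w = \Pi \times \Z_2^k .
\]

Suppose that $M$ halts on $w$. Let $\mcA$ be the abelian family in $\Pi$ formed
by the preimages of the members of $\mcB$. Each of these contains $Z$, so $s(Z)$
is a central subgroup of $U(\mcA)$, which $\pi$ maps isomorphically onto $Z$.
Comparing presentations gives $U(\mcA)/s(Z) = U(\mcB)$. The natural map from
$U(\mcA)$ to the fibre product $\Pi \times_W U(\mcB)$ is therefore a morphism of
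extensions of $U(\mcB)$ by $Z$, and hence an isomorphism. By
Lemma~\ref{lem:abelian}, $U(\mcB) \cong W \oplus \Z_2^k$, compatibly with the
maps to $W$. So $U(\mcA) \cong \Gamma_w$, which proves (1).

Suppose that $M$ does not halt on $w$. Let $\rho$ be the composite surjection
$\Gamma_w \to \Pi \to W \to Q$, and define a function $\kappa : \Gamma_w \to H$
by $\kappa(g) = \lambda(\rho(g))$. If $g$ and $g'$ commute, then by
Lemma~\ref{lem:lift}, either $\rho(g)$ and $\rho(g')$ are linearly dependent, or
they span a plane in $P$. In both cases $\kappa(gg') = \kappa(g)\kappa(g')$. So
for every abelian family $\mcA$ in $\Gamma_w$, the function $\kappa$ induces a
homomorphism $U(\mcA) \to H$. Its composite with $\alpha$ is
\[
  U(\mcA) \xrightarrow{\ \pi\ } \Gamma_w \xrightarrow{\ \rho\ } Q
  \longrightarrow D,
\]
which is surjective if $\mcA$ is generating. In that case the image of $U(\mcA)$
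in $H$ is infinite by Lemma~\ref{lem:H}(c). This proves (2).
\end{proof}

\section{Cocommutative quantum automorphism groups}\label{sec:cocomm}

In this section we prove Theorems~\ref{thm:char} and~\ref{thm:main}. Graphs are
finite, simple and undirected. A \emph{magic unitary} is a square matrix over a
unital $*$-algebra in which every row and every column consists of mutually
orthogonal projections summing to $1$. For a graph $X$ with adjacency matrix
$A_X$, the algebra $\Qut(X)$ is the universal $*$-algebra generated by the
entries of a magic unitary $u$, indexed by the vertices, with $uA_X = A_X u$.
Its coproduct is $\Delta(u_{xy}) = \sum_z u_{xz} \otimes u_{zy}$. If the
vertices are coloured, then we also require that $u_{xy} = 0$ when $x$ and $y$
have different colours. By \cite[Theorem~D]{DRS}, for every vertex-coloured
graph there is an uncoloured graph with an isomorphic quantum automorphism
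group.

For a finite abelian group $A$ with character group $\hat A$, let
$\xi_a \in \C^{\hat A}$ be the function $\chi \mapsto \chi(a)$. The $\xi_a$ with
$a \in A$ form an orthogonal basis.

\begin{lemma}\label{lem:fourier}
A matrix $u$ indexed by $\hat A$, with entries in a unital $*$-algebra, commutes
with all translations of $\hat A$ if and only if there are elements $s(a)$ with
$u\xi_a = \xi_a s(a)$ for all $a \in A$. Such a matrix is a magic unitary if and
only if $s$ is a unitary representation of $A$.
\end{lemma}
\begin{proof}
The translations span the matrices which are diagonal in the basis $(\xi_a)$,
which gives the first claim. For such a matrix, $u_{\chi\psi} = e_{\chi\bar\psi}$
where $e_\chi = |A|^{-1}\sum_a \chi(a)s(a)$. The $e_\chi$ are mutually
orthogonal projections summing to $1$ exactly when $s$ is a unitary
representation.
\end{proof}

\begin{proposition}\label{prop:realize}
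For every abelian family $\mcA$, there is a graph $X$ with
$\Qut(X) \cong \C U(\mcA)$.
\end{proposition}
\begin{proof}
Closing $\mcA$ under intersections does not change $U(\mcA)$, so we may assume
that it is closed. It is enough to build a vertex-coloured graph. Take one
colour class $\hat A$ for each $A \in \mcA$. Consider all translations
$\hat A \to \hat A$, and all restriction maps $\hat A \to \hat A'$ for members
$A' \subsetneq A$ of $\mcA$. For each such map $\phi$ with domain $\hat A$, add
two new colour classes $\{\chi' : \chi \in \hat A\}$ and
$\{\chi'' : \chi \in \hat A\}$. For each $\chi$, add the path
$\chi, \chi', \chi'', \phi(\chi)$.

Let $u^A$ be the block of $u$ on $\hat A$. The relation $uA_X = A_X u$ says that
the blocks on the two classes added for $\phi$ equal $u^A$, and that the matrix
of $\phi$ and its transpose intertwine the blocks on the domain and codomain of
$\phi$. By Lemma~\ref{lem:fourier}, the conditions for the translations say that
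$u^A$ comes from a unitary representation $s_A$ of $A$. Pulling back along the
restriction $\hat A \to \hat A'$ sends $\xi_a$ to $\xi_a$ for $a \in A'$. The
transposed map sends $\xi_a$ to a non-zero multiple of $\xi_a$ if $a \in A'$,
and to $0$ otherwise. So the remaining conditions say that $s_A|_{A'} = s_{A'}$.

Thus $\Qut(X) = \C U(\mcA)$ as a $*$-algebra. The elements $s_A(a)$ are
group-like, because they are the entries of the corepresentation $u^A$ in a
basis in which it is diagonal. So the coproducts agree as well.
\end{proof}

The first two paragraphs of the next proof are Bichon's analysis of gradings on
$\C^n$ \cite{Bichon}.

\begin{proposition}\label{prop:factor}
Let $\varphi : \Qut(X) \to \C\Gamma$ be a surjective Hopf $*$-homomorphism. Then
there is a generating abelian family $\mcA$ in $\Gamma$, and a surjective Hopf
$*$-homomorphism $\psi : \Qut(X) \to \C U(\mcA)$, such that
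$\varphi = \pi\psi$.
\end{proposition}
\begin{proof}
Let $V$ be the vertex set, and write
$v = \varphi(u) = \sum_{g \in \Gamma} P_g \otimes g$ with scalar matrices $P_g$.
Since $v$ is a corepresentation, the $P_g$ are mutually annihilating idempotents
summing to the identity. So $\C^V$ is the direct sum of their ranges
\[
  V_g = \Bigl\{ f \in \C^V : \sum_y v_{xy} f(y) = f(x)\, g
  \text{ for all } x \in V \Bigr\}.
\]
Since $v$ is a magic unitary, $V_1$ contains the constants,
$V_g V_h \subseteq V_{gh}$, and $\overline{V_g} = V_{g^{-1}}$. In particular,
$V_1$ is the algebra of functions which are constant on the blocks of some
partition of $V$.

Let $O$ be a block. Its indicator function lies in $V_1$, so $\C^O$ is the
direct sum of the spaces $\C^O \cap V_g$. Let $A_O$ be the finite set of $g$ for
which this space is non-zero. If $0 \neq f \in \C^O \cap V_g$, then
$|f|^2 \in V_1$, so $f$ vanishes nowhere on $O$. If also
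$0 \neq f' \in \C^O \cap V_h$, then $ff' = f'f$ is a non-zero element of
$V_{gh} \cap V_{hg}$. Hence $gh = hg \in A_O$, and $A_O$ is a finite abelian
subgroup. The matrix $v$ is block diagonal, and its block on $O$ has entries in
$\C A_O$.

Let $\mcA$ be the family of all the $A_O$, and extend $s$ linearly to a map from
the span of $\bigcup \mcA$ to $\C U(\mcA)$. This map respects coproducts, and is
a unital $*$-homomorphism on each $\C A_O$. So the matrix $s(v)$, obtained by
applying $s$ to each entry, is a magic unitary and a corepresentation. The
relation $vA_X = A_X v$ is linear in the entries of $v$, so it holds for $s(v)$
too. Thus $u \mapsto s(v)$ defines a Hopf $*$-homomorphism $\psi$ with
$\pi\psi = \varphi$. Since $\varphi$ is surjective, $\mcA$ is generating.
Finally, each $g \in A_O$ is a linear combination of entries of $v$, so $s(g)$
lies in the image of $\psi$.
\end{proof}

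\begin{proof}[Proof of Theorem~\ref{thm:char}]
One direction is Proposition~\ref{prop:realize}. For the other, apply
Proposition~\ref{prop:factor} to an isomorphism $\varphi$. Then $\psi$ is
injective as well as surjective, so $\pi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A finite group $\Gamma$ has finitely many generating abelian families $\mcA$.
Run coset enumeration on all of the groups $U(\mcA)$ in parallel, and accept if
one of them turns out to have order $|\Gamma|$. By Theorem~\ref{thm:char}, this
shows that the problem is in RE.

For hardness, use the groups $\Gamma_w$ of Theorem~\ref{thm:groups}. If $M$
halts on $w$, then $\Gamma_w$ satisfies (a) by Theorem~\ref{thm:char}.
Otherwise, Proposition~\ref{prop:factor} shows that every $\Qut(X)$ which maps
onto $\C\Gamma_w$ also maps onto the group algebra of an infinite group. So
$\Gamma_w$ satisfies (b).
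\end{proof}

The proof of Proposition~\ref{prop:factor} uses only the linearity of the
relation $uA_X = A_X u$. Consequently, Theorems~\ref{thm:main}
and~\ref{thm:char} remain true if directed or edge-coloured graphs are allowed.

Theorem~\ref{thm:main} shows that we cannot decide whether $\C\Gamma$ is a Hopf
quotient of a finite-dimensional $\Qut(X)$. In contrast, the next example shows
that for finite $\Gamma$, it is always a Hopf $*$-subalgebra of one.

\begin{example}
For $n \geq 4$, the dual of $\SL_n(\Z_2)$ has the Frucht property. Let $e_{ij}$
be the elementary matrices. For distinct indices $i,j,k,l$, put
\[
  a = e_{ij}, \quad b = e_{jk}, \quad a' = e_{il}, \quad b' = e_{lk},
  \quad z = e_{ik}.
\]
Let $\mcA$ consist of the subgroups generated by two commuting elementary
matrices, together with all subgroups $\ang{aa',bb'}$ and $\ang{ab',a'b,z}$.
These are abelian since $[a,b] = [a',b'] = z$. The group $U(\mcA)$ is generated
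by the $s(e_{ij})$. From the identity $(ab')(a'b) = (aa')(bb')z$ we get
\[
  s(a)s(b')s(a')s(b) = s(a)s(a')s(b')s(b)s(z),
\]
and hence $[s(a'),s(b')] = s(z)$. So the $s(e_{ij})$ satisfy the Steinberg
relations, which present $\SL_n(\Z_2)$ \cite[Section~9]{Milnor}. Therefore
$\SL_n(\Z_2)$ is the colimit of $\mcA$. Every finite group embeds in one of
these groups.
\end{example}

We do not know whether every finite quantum group is a Hopf $*$-subalgebra of
some $\Qut(X)$. We also do not know whether Theorem~\ref{thm:main} holds for
groups of odd order.

\section{Cayley graphs}\label{sec:cayley}

We now prove Theorem~\ref{thm:cayley}, using the planes $P$ from
Section~\ref{sec:colim}. We first turn $P$ into an abelian family on which a
group acts transitively. We then build an edge-coloured Cayley graph from this
family, and finally remove the colours. All steps are computable from $w$.

\begin{lemma}\label{lem:complements}
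One can compute a vector space $S$ over $\Z_2$, a subspace $K$, and a family
$\mcC$ of complements of $K$ in $S$, such that $U(\mcC)$ is abelian if $M$ halts
on $w$, and infinite otherwise.
\end{lemma}
\begin{proof}
Let $S = Q \times Q$, and let $K$ be the diagonal. Let $\mcC$ consist of the
subspaces $p \times p'$, where $p \in P$ and $p'$ is a complement of $p$ in $Q$.
Each of these is a complement of $K$. The function $(v,v') \mapsto \lambda(v)$
induces a surjection $U(\mcC) \to H$. If $M$ does not halt on $w$, then $H$ is
infinite by Lemma~\ref{lem:H}(c).

Suppose that $M$ halts on $w$. The span of two vectors of $Q$ has at most three
non-zero elements, so by Lemma~\ref{lem:random}(i) it meets some $p \in P$
trivially. It therefore lies in a complement of $p$. It follows that
$v' \mapsto s(0,v')$ is a homomorphism defined on all of $Q$. Let $N$ be its
image. If $v \in p \in P$, then $s(v,0)$ commutes with $s(0,v')$ for every
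$v' \notin p$, and these $v'$ span $Q$. Hence $N$ is central, and
Lemma~\ref{lem:collapse} applies to the elements $s(v,0)$.
\end{proof}

Choose a group $F = \Z_2^r$, with $r \geq 1$, and a function $\mu : F \to \mcC$
with the following property: for all $d \neq 0$ in $F$ and all $C,C' \in \mcC$,
there is $j \in F$ with $\mu(j) = C$ and $\mu(j+d) = C'$. A uniformly random
function fails with probability at most
$2^r |\mcC|^2 (1-|\mcC|^{-2})^{2^{r-1}}$, so we can find $r$ and $\mu$ by
exhaustive search. Let $F$ act on $S^F$ by $(f \cdot a)_j = a_{j+f}$, and put
\[
  C_f = \{ a \in S^F : a_j \in \mu(j+f) \text{ for all } j \in F \},
  \qquad \mcD = \{ C_f : f \in F \}.
\]
Then $C_f = f \cdot C_0$, and each $C_f$ is a complement of $K^F$. We claim that
\begin{equation}\label{eq:power}
  U(\mcD) \cong U(\mcC)^F .
\end{equation}
Indeed, $U(\mcD)$ is generated by the $s(a)$ with $a$ supported on a single
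coordinate. By the choice of $\mu$, the generators on a fixed coordinate satisfy
the relations of $U(\mcC)$, and generators on different coordinates commute.
This gives a surjection $U(\mcC)^F \to U(\mcD)$, with inverse
$s(a) \mapsto (s(a_j))_{j \in F}$.

Let $V = \{(f,\chi) : f \in F,\ \chi \in \widehat{C_f}\}$. We call the vertices
with a given first coordinate a \emph{fibre}. The group
$\Lambda = \widehat{S^F} \rtimes F$ acts on $V$. A character of $S^F$ multiplies
$\chi$ by its restriction to $C_f$, and $d \in F$ sends $(f,\chi)$ to
$(f+d,\ a \mapsto \chi(d \cdot a))$. The characters which are trivial on $K^F$
form an $F$-invariant subgroup, which restricts bijectively to each
$\widehat{C_f}$. Together with $F$, they generate a subgroup of $\Lambda$ acting
regularly on $V$.

Let $Y$ be the complete graph on $V$, with each edge coloured by its
$\Lambda$-orbit, and let $R_1,\ldots,R_k$ be the adjacency matrices of the
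colours. The algebra $\Qut(Y)$ is the universal $*$-algebra generated by a magic
unitary $u$ which commutes with all the $R_c$.

\begin{lemma}\label{lem:Y}
The algebra $\Qut(Y)$ maps onto $\C U(\mcD)$, and it is commutative if $U(\mcD)$
is abelian.
\end{lemma}
\begin{proof}
For $a \in C_f$, let $\xi_{f,a} \in \C^V$ be the function $\xi_a$ on the fibre
over $f$, extended by zero. These real vectors form an orthogonal basis, and
have equal length. A character $\eta$ of $S^F$ multiplies $\xi_{f,a}$ by
$\eta(a)$, and $d \in F$ sends it to $\xi_{f+d,\,d \cdot a}$. So the matrices
commuting with $\Lambda$ are spanned by the matrices $\Theta_{d,a}$, for
$d \in F$ and $a \in C_0 \cap C_d$, where
\[
  \Theta_{d,a}\, \xi_{f+d,\,f \cdot a} = \xi_{f,\,f \cdot a}
  \quad \text{for all } f \in F,
\]
and $\Theta_{d,a}$ kills the other basis vectors. We have
$\Theta_{d,a}^T = \Theta_{d,\,d \cdot a}$ and
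$\Theta_{0,a}\Theta_{d,a'} = \delta_{a,a'}\Theta_{d,a'}$. Thus $\Theta_{d,a}$ is
either symmetric, or equal to the product
$\Theta_{0,a}(\Theta_{d,a} + \Theta_{d,a}^T)$ of two symmetric matrices. The
symmetric matrices commuting with $\Lambda$ are spanned by the identity and the
$R_c$. So a magic unitary commutes with all the $R_c$ if and only if it commutes
with all the $\Theta_{d,a}$.

Call a magic unitary \emph{fibrewise} if it is block diagonal with respect to
the fibres. A fibrewise magic unitary $v$ commutes with all the $\Theta_{d,a}$
if and only if $v\xi_{f,a} = \xi_{f,a}s(a)$, for elements $s(a)$ which do not
depend on $f$. By Lemma~\ref{lem:fourier}, such magic unitaries correspond to
unitary representations of $U(\mcD)$. This gives a surjection
$\Qut(Y) \to \C U(\mcD)$.

Now let $u$ be the magic unitary of $\Qut(Y)$. The matrix $\Theta_{d,0}$ is a
multiple of the $0/1$ matrix of the relation $f + f' = d$. Since $u$ commutes
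with it,
\[
  \sum_{\psi'} u_{(f,\chi),(g+d,\psi')} = \sum_{\chi'} u_{(f+d,\chi'),(g,\psi)}
\]
for all $(f,\chi)$ and $(g,\psi)$. Compare this with the same identity for $f+d$
and $0$ in place of $f$ and $d$. We find that the projection
$p_{f+g} = \sum_\psi u_{(f,\chi),(g,\psi)}$ depends only on $f+g$. The $p_d$ are
mutually orthogonal and sum to $1$. Each is a sum of entries from any prescribed
row of $u$, so they are central. Multiplying $p_d u$ by the permutation matrix
of $d \in \Lambda$ gives a fibrewise magic unitary over $p_d\Qut(Y)$, which
commutes with all the $\Theta_{d',a}$. Hence each summand $p_d\Qut(Y)$ is a
quotient of $\C U(\mcD)$.
\end{proof}

The decolouring procedures of \cite{RS,DRS} do not preserve transitivity, so we
use a different one. Below, $I$ and $J$ denote identity and all-ones matrices.

\begin{lemma}\label{lem:decolour}
One can compute a Cayley graph $X$ such that $\Qut(X)$ maps onto $\Qut(Y)$, and
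$\Qut(X)$ is commutative if $\Qut(Y)$ is commutative.
\end{lemma}
\begin{proof}
Choose $m > 3\max(|V|,k) + 6$. Let $\Delta_j$ be the $0/1$ matrix of the
relation $i - i' = \pm j$ on $\Z_m$. Define $X$ on the vertex set
$V \times \Z_m$ by
\[
  A_X = I \otimes (J - I - \Delta_1) + R, \qquad \text{where }
  R = \sum_{c=1}^k R_c \otimes (I + \Delta_c).
\]
The group $\Lambda \times \Z_m$ acts on $X$ and has a regular subgroup, so $X$
is a Cayley graph. If $v$ is the magic unitary of $\Qut(Y)$, then $v \otimes I$
commutes with $A_X$. This gives a surjection $\Qut(X) \to \Qut(Y)$.

Let $u$ be the magic unitary of $\Qut(X)$, and let $\mcM$ be the algebra of
scalar matrices commuting with $u$. It contains the all-ones matrix, and is
closed under entrywise products \cite{LMR}. So it contains the $0/1$ matrix of
every level set of each of its elements.

Call the sets $\{x\} \times \Z_m$ \emph{layers}. Each vertex has $m-3$
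neighbours in its own layer, and three in every other layer. So two vertices in
the same layer have at least $m-6$ common neighbours, while two vertices in
different layers have at most $3|V|$. Looking at $A_X^2$, we get
$I \otimes J \in \mcM$. Taking the entrywise product with $A_X$ shows that
$I \otimes \Delta_1$ and $R$ belong to $\mcM$. Each $\Delta_c$ is a polynomial
in $\Delta_1$, so $I \otimes \Delta_c \in \mcM$ as well.

Consider a position $((x,i),(x',i'))$ at which $R$ is non-zero, and let $c'$ be
the colour of $xx'$. Then $\delta = i - i'$ lies in $\{0,\pm c'\}$. The entry of
$(I \otimes \Delta_c)R$ at this position counts how many of $\delta + c$ and
$\delta - c$ lie in $\{0,\pm c'\}$. Since $m > 3k$, the count is $2$ exactly
when $\delta = 0$ and $c' = c$. It follows that $R_c \otimes I \in \mcM$ for
every $c$, and hence that $J \otimes I \in \mcM$.

Because $u$ commutes with $I \otimes J$ and $J \otimes I$, the sums
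\[
  p_{xx'} = \sum_{i'} u_{(x,i),(x',i')}
  \quad\text{and}\quad
  q_{ii'} = \sum_{x'} u_{(x,i),(x',i')}
\]
do not depend on $i$ and $x$ respectively, and they form magic unitaries $p$ and
$q$. Computing within the row $(x,i)$ gives
\[
  u_{(x,i),(x',i')} = p_{xx'}q_{ii'} = q_{ii'}p_{xx'} .
\]
Moreover, $p$ commutes with each $R_c$, and $q$ commutes with $\Delta_1$. Thus
$\Qut(X)$ is generated by commuting images of $\Qut(Y)$ and of the quantum
automorphism group of the $m$-cycle. The latter is commutative for $m \geq 5$
\cite{Banica}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Given $w$, compute the Cayley graph $X$ of Lemma~\ref{lem:decolour}. If $M$
halts on $w$, then $U(\mcD)$ is abelian by Lemma~\ref{lem:complements} and
\eqref{eq:power}. So $\Qut(X)$ is commutative by Lemmas~\ref{lem:Y}
and~\ref{lem:decolour}. If $M$ does not halt on $w$, then $U(\mcD)$ is infinite,
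and the same two lemmas give a surjection $\Qut(X) \to \C U(\mcD)$. So $\Qut(X)$
is infinite-dimensional. It is then non-commutative, since its abelianization is
the algebra of functions on the finite automorphism group of $X$.
\end{proof}

\begin{thebibliography}{BGM+25}

\bibitem[ACT12]{ACT}
A.~Adem, F.~R. Cohen, and E.~Torres Giese.
Commuting elements, simplicial spaces and filtrations of classifying spaces.
\emph{Math. Proc. Cambridge Philos. Soc.} 152 (2012), 91--114.

\bibitem[Ban05]{Banica}
T.~Banica.
Quantum automorphism groups of homogeneous graphs.
\emph{J. Funct. Anal.} 224 (2005), 243--280.

\bibitem[BB07]{BB}
T.~Banica and J.~Bichon.
Quantum automorphism groups of vertex-transitive graphs of order $\le 11$.
\emph{J. Algebraic Combin.} 26 (2007), 83--105.

\bibitem[BBC07]{BBC}
T.~Banica, J.~Bichon, and G.~Chenevier.
Graphs having no quantum symmetry.
\emph{Ann. Inst. Fourier} 57 (2007), 955--971.

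\bibitem[BBN12]{BBN}
T.~Banica, J.~Bichon, and S.~Natale.
Finite quantum groups and quantum permutation groups.
\emph{Adv. Math.} 229 (2012), 3320--3338.

\bibitem[BM22]{BM}
T.~Banica and J.~P. McCarthy.
The Frucht property in the quantum group setting.
\emph{Glasg. Math. J.} 64 (2022). arXiv:2106.04999.

\bibitem[Bic08]{Bichon}
J.~Bichon.
Algebraic quantum permutation groups.
\emph{Asian-Eur. J. Math.} 1 (2008), 1--13.

\bibitem[BGM+25]{BGMSW}
M.~Brannan, D.~Gromada, J.~Matsuda, A.~Skalski, and M.~Wasilewski.
A quantum Frucht's theorem and quantum automorphisms of quantum Cayley graphs.
arXiv:2503.11149.

\bibitem[COS23]{COS}
H.~Y. Chung, C.~Okay, and I.~Sikora.
Simplicial techniques for operator solutions of linear constraint systems.
arXiv:2305.07974.

\bibitem[DRS23]{DRS}
J.~van Dobben de Bruyn, D.~E. Roberson, and S.~Schmidt.
Asymmetric graphs with quantum symmetry.
arXiv:2311.04889.

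\bibitem[DS26]{DS}
J.~van Dobben de Bruyn and W.~Slofstra.
An Adian--Rabin theorem for quantum automorphism groups of graphs.
arXiv:2610.40590.

\bibitem[Fru39]{Frucht}
R.~Frucht.
Herstellung von Graphen mit vorgegebener abstrakter Gruppe.
\emph{Compositio Math.} 6 (1939), 239--250.

\bibitem[LMR20]{LMR}
M.~Lupini, L.~Man\v{c}inska, and D.~E. Roberson.
Nonlocal games and quantum permutation groups.
\emph{J. Funct. Anal.} 279 (2020), 108592.

\bibitem[MR20]{MR}
L.~Man\v{c}inska and D.~E. Roberson.
Quantum isomorphism is equivalent to equality of homomorphism counts from planar
graphs. In \emph{FOCS 2020}. Full version: arXiv:1910.06958.

\bibitem[Mer90]{Mermin}
N.~D. Mermin.
Simple unified form for the major no-hidden-variables theorems.
\emph{Phys. Rev. Lett.} 65 (1990), 3373--3376.

\bibitem[Mil71]{Milnor}
J.~Milnor.
\emph{Introduction to algebraic $K$-theory}.
Princeton University Press, 1971.

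\bibitem[Oka15]{Okay}
C.~Okay.
Colimits of abelian groups.
\emph{J. Algebra} 443 (2015). arXiv:1404.3781.

\bibitem[Per90]{Peres}
A.~Peres.
Incompatible results of quantum measurements.
\emph{Phys. Lett. A} 151 (1990), 107--108.

\bibitem[RS21]{RS}
D.~E. Roberson and S.~Schmidt.
Solution group representations as quantum symmetries of graphs.
arXiv:2111.12362.

\bibitem[Ser80]{Serre}
J.-P. Serre.
\emph{Trees}.
Springer, 1980.

\bibitem[Slo20]{Slofstra}
W.~Slofstra.
Tsirelson's problem and an embedding theorem for groups arising from non-local
games. \emph{J. Amer. Math. Soc.} 33 (2020), 1--56.

\end{thebibliography}

\end{document}
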